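# Dimension-free correction of nearly tight fusion frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $k$ orthogonal projections on $\mathbb C^n$ whose sum is close to a scalar $\alpha$ in the normalized Hilbert–Schmidt norm. We show that they are close to $k$ projections whose sum is exactly scalar, with an estimate that depends on neither the dimension $n$ nor the ranks. This answers the qualitative, dimension-free form of the Paulsen problem for a fixed number of subspaces, for every $k$ and every real $\alpha$ except two irrational values for each $k\ge5$. For rational $\alpha$ the scalar is preserved whenever the dimension permits it. The subspaces are perturbed and then scaled by a positive-definite matrix. A long gap in the spectrum of the scaling would produce an almost exact incidence among the subspaces, which is excluded by a volume estimate. As an application, we identify a family of faces of the set of tracial correlation matrices in which the finite-dimensional points are dense.

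## 1. Introduction

Subspaces of $\mathbb C^n$ whose orthogonal projections satisfy
$$p_1+\cdots+p_k=\alpha I \tag{1.1}$$
are called a tight fusion frame. They appear in signal processing [1, 3], in operator theory [10, 15], and in the study of quantum correlations [5, 12]. For $k\ge5$, the set of $\alpha$ for which (1.1) has a solution on some Hilbert space consists of a countable set of rational numbers and the interval with endpoints
$$\alpha_\pm=\tfrac12\big(k\pm\sqrt{k^2-4k}\big);$$
see [10].

The Paulsen problem asks how far an approximate solution of (1.1) can be from an exact one. It has been studied mostly for subspaces of dimension one [2]. Bounds polynomial in $n$ were obtained in [11], simplified and improved in [7], and sharpened further in [13]. The method of [7] was extended to matrix frames in [4], again with a bound that depends on the dimension.

We treat the regime in which $k$ is fixed while the dimension and the ranks are arbitrary. For fixed $n$, compactness shows that a sufficiently accurate approximate solution is near an exact one. The question is whether the required accuracy is independent of $n$ in the normalized Hilbert–Schmidt norm. In the terminology of [6], this is the question of matricial tracial stability for the relation (1.1). It is understood when all irreducible solutions have bounded dimension, as happens for $k\le4$ and for the isolated values of $\alpha$; see [6, 12]. We know of no earlier result for arbitrary ranks when $\alpha_-<\alpha<\alpha_+$, where irreducible solutions exist in abundance.

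Theorem 4.2 gives a positive answer for all $\alpha\neq\alpha_\pm$. The correction has the form $\exp(H)$ for a Hermitian matrix $H$, and the main difficulty is that the eigenvalues of $H$ admit no a priori bound. We show that only their distribution matters. If most eigenvalues lie in a few intervals of moderate length, the subspaces rotate very little. If not, the subspaces lie exponentially close to a special position, and a small perturbation avoids all such positions.

Several ingredients have precedents. Perturbing before scaling is the strategy of [11], and is related to the regularization in [16]. The monotonicity of partial diagonal sums under scaling is the key observation of [7]. The dimension count for incidences is that of the theory of general quiver representations [14]. The use of ultraproducts and the treatment of type I algebras follow [6].

Section 2 describes the effect of scaling on subspaces. Section 3 determines rank vectors for which almost every tuple can be scaled to a tight one. The main results are stated in Section 4, and Section 5 contains an application and a discussion of their scope. Background material and all proofs are in the appendices.

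## 2. Scaling curves of subspaces

Let $\tau$ be the normalized trace on $M_n(\mathbb C)$. We write $\|X\|_r=\tau(|X|^r)^{1/r}$, and $\|X\|$ for the operator norm. A *tuple* is a $k$-tuple $p=(p_1,\dots,p_k)$ of orthogonal projections. It is *tight with constant $\alpha$* if (1.1) holds. For a projection $p$ and an invertible matrix $g$, let $g\cdot p$ be the orthogonal projection onto $g(\operatorname{ran}p)$.

**Lemma 2.1.** *Let $F$ and $K$ be nondecreasing functions of the same Hermitian matrix $H$. Let $p$ be a projection and $p(t)=\exp(tK)\cdot p$. Then*
$$\frac{d}{dt}\tau\big(Fp(t)\big)\ge0,\qquad \frac{d}{dt}\tau\big(Kp(t)\big)=\|\dot p(t)\|_2^2 .$$

For the rest of this section, fix a tuple $p$ and a Hermitian matrix $H$, and put
$$q_i=\exp(H)\cdot p_i,\qquad \beta=\Big\|\sum_iq_i-\sum_ip_i\Big\|_1 .$$
If $p$ and $q$ are both nearly tight, then $\beta$ is small. The next two propositions cover two opposite situations for the spectrum of $H$.

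**Proposition 2.2.** *Suppose that all but at most $\theta n$ eigenvalues of $H$ lie in a union of $J$ closed intervals, each of length at most $L$. Then, for every $i$,*
$$\|p_i-q_i\|_2\le\sqrt{JL\beta}+4(J+1)\sqrt{\beta+\theta}.$$

The distances between the intervals do not enter this bound.

**Proposition 2.3.** *Suppose that at most $\gamma n$ eigenvalues of $H$ lie in $(a,a+L]$. Let $S$ be the spectral projection of $H$ for $(-\infty,a+L]$, and put $\mu=e^{-L}$. Then each $\operatorname{ran}p_i$ contains a subspace $F_i$ such that*

(i) $|(I-S)v|\le\sqrt\mu\,|v|$ *for all $v\in F_i$;*

(ii) $\big|\tau(p_iS)-\dim F_i/n\big|\le\beta+\gamma+\mu$.

*Moreover, $\|[p_i,S]\|_2^2\le2(\beta+\gamma+3\mu)$.*

The error in (i) is exponentially small in $L$ and does not involve $\beta$ or $\gamma$. This is what allows a perturbation to exclude long gaps.

## 3. Rank vectors of tight tuples

### 3.1. A pairing of rank vectors

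We also consider tight tuples in a von Neumann algebra with a faithful normal tracial state $\tau$. The *rank vector* of a tuple is $w=(\tau(p_1),\dots,\tau(p_k))\in[0,1]^k$. Write $\sigma(w)=\sum_iw_i$, which is the constant if the tuple is tight. A tuple is *of type II* if the von Neumann algebra it generates has no type I summand. Define
$$\langle u,v\rangle=\sum_iu_i(1-v_i)-1,\qquad \kappa(u)=\langle u,u\rangle .$$
The pairing is affine in each variable. Direct computation gives, for $0\le b\le1$,
$$\langle u,v\rangle-\langle v,u\rangle=\sigma(u)-\sigma(v), \tag{3.1}$$
$$2\langle u,v\rangle=\kappa(u)+\kappa(v)+|u-v|^2+\sigma(u)-\sigma(v), \tag{3.2}$$
$$\kappa\big(bu+(1-b)v\big)=b\,\kappa(u)+(1-b)\kappa(v)+b(1-b)|u-v|^2. \tag{3.3}$$
Among vectors with $\sigma(w)=\alpha$, the function $\kappa$ is largest at $z=(\alpha/k,\dots,\alpha/k)$, where it equals
$$\kappa_0=\alpha-\alpha^2/k-1.$$
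Thus $\kappa_0>0$ exactly when $k\ge5$ and $\alpha_-<\alpha<\alpha_+$.

**Lemma 3.1.** *Let $u$ and $v$ be the rank vectors of two tight tuples, with $\sigma(u)\ge\sigma(v)$. If this inequality is strict, or if one of the tuples is of type II, then $\langle u,v\rangle\ge0$. In particular, the rank vector $w$ of a tight tuple of type II satisfies $\kappa(w)\ge0$.*

### 3.2. Tuples in general position

Fix ranks $r_1,\dots,r_k$. The tuples in $M_n(\mathbb C)$ with these ranks form a product of Grassmannians, which we equip with its invariant probability measure.

**Definition 3.2.** A tuple has a *$\rho$-incidence of size $(s,m_1,\dots,m_k)$* if there are a projection $S$ of rank $s$ and subspaces $F_i\subset\operatorname{ran}p_i$ of dimension $m_i$ such that $|(I-S)v|\le\rho|v|$ for all $v\in F_i$ and all $i$. The *excess* of this size is
$$\Delta=\sum_im_i(n-s-r_i+m_i)-s(n-s).$$

If $0<s<n$, and we put $u_i=m_i/s$ and $v_i=(r_i-m_i)/(n-s)$, then
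$$\Delta=s(n-s)\langle u,v\rangle. \tag{3.4}$$

**Lemma 3.3.** *There is an absolute constant $C\geq1$ such that, for $0<\rho\le1/2$, the tuples with a $\rho$-incidence of a given size have measure at most $C^{kn^2}\rho^{2\Delta}$.*

A tuple is *semistable* if suitable scalings bring it arbitrarily close to a tight tuple. An equivalent algebraic condition is recalled in Appendix A.

**Proposition 3.4.** *Let $w=(r_1/n,\dots,r_k/n)$. Suppose that the rank vector $u$ of every finite-dimensional tight tuple satisfies*
$$\langle u,w\rangle\ge0\ \text{ if }\sigma(u)\ge\sigma(w),\qquad \langle w,u\rangle\ge0\ \text{ if }\sigma(u)\le\sigma(w).$$
*Then almost every tuple with ranks $r_1,\dots,r_k$ is semistable.*

## 4. Correction of nearly tight tuples

Let $\mathcal M$ be a tracial ultraproduct of matrix algebras (Appendix A). A sequence of tuples that are more and more nearly tight defines an exactly tight tuple in $\mathcal M$. The essential case is that of type II.

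**Theorem 4.1.** *Let $k\ge5$ and $\alpha_-<\alpha<\alpha_+$. Let $x$ be a tight tuple of type II in $\mathcal M$ with constant $\alpha$. Let $\alpha_n\to\alpha$ with $n\alpha_n\in\mathbb Z$. Then $x$ is represented by tight tuples in $M_n(\mathbb C)$ with constants $\alpha_n$.*

Combining this with the type I case gives the main result.

**Theorem 4.2.** *Let $k\ge1$ and $\alpha\in\mathbb R$. If $k\ge5$, assume that $\alpha\ne\alpha_\pm$. For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $n$ be arbitrary, and let $p_1,\dots,p_k\in M_n(\mathbb C)$ be projections of arbitrary ranks with*
$$\|p_1+\cdots+p_k-\alpha I\|_2\le\delta .$$

(i) *If $\alpha$ is rational and $\alpha I_n$ is a sum of $k$ projections, then there is a tight tuple $q$ in $M_n(\mathbb C)$ with constant $\alpha$ and $\max_i\|p_i-q_i\|_2\le\varepsilon$.*

(ii) *If $\alpha$ is irrational, then there is a tight tuple $q$ in $M_n(\mathbb C)$ with constant $\tau(p_1+\cdots+p_k)$ and $\max_i\|p_i-q_i\|_2\le\varepsilon$.*

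**Remark 4.3.** The hypothesis on $n$ in (i) is clearly necessary. For $\alpha_-<\alpha<\alpha_+$ it holds for all large $n$ with $n\alpha\in\mathbb Z$, by Proposition 3.4 applied to ranks that differ by at most one.

*Example.* The two cases cannot be merged. In (ii) the constant cannot be $\alpha$, because a finite-dimensional tight tuple has a rational constant. In (i) it cannot be $\tau(\sum_ip_i)$. To see this, take $\alpha=1$, $p_1=I$, $p_2$ of rank one, and all other $p_i$ zero. In any tuple $q$ close to $p$, the projections $q_2,\dots,q_k$ have small rank and hence a common null vector. So $\sum_iq_i$ cannot equal $(1+1/n)I$.

## 5. Application and discussion

### 5.1. An application to correlation matrices

Let $\mathcal C_k$ be the set of all matrices $(\tau(p_ip_j))_{i,j\le k}$, where $p$ ranges over the tuples in all $M_n(\mathbb C)$. The function
$$\sum_{i,j}c_{ij}-2\alpha\sum_ic_{ii}+\alpha^2$$
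is affine in $c$, and equals $\|\sum_ip_i-\alpha I\|_2^2$ on $\mathcal C_k$. Its zero set $\mathcal F_\alpha$ in the closure of $\mathcal C_k$ is therefore an exposed face. For irrational $\alpha$ this face contains no point of $\mathcal C_k$. Obstructions of this kind underlie the non-closure theorem of [5]. For rational $\alpha$ the opposite holds.

**Corollary 5.1.** *For every $k$ and every rational $\alpha$, the set $\mathcal F_\alpha\cap\mathcal C_k$ is dense in $\mathcal F_\alpha$.*

### 5.2. Comparison with quantitative bounds

The estimates in [4, 7, 11, 13] are explicit and allow the number of vectors or blocks to grow. Theorem 4.2 is independent of the dimension and the ranks, but it is obtained by compactness and gives no formula for $\delta$. It also allows each rank to change, by at most $\varepsilon^2n$. We do not settle the two endpoints $\alpha_\pm$, where $\kappa_0=0$ and the perturbation argument has no room.

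## Appendix A. Background

**Semistability.** Let $E_i=\operatorname{ran}p_i$. The slope of a nonzero subspace $V\subset\mathbb C^n$ is $\sum_i\dim(V\cap E_i)/\dim V$. We use two standard facts [8, 9, 18].

* The closure of the $GL_n$-orbit of $p$ contains a tight tuple if and only if no subspace has larger slope than $\mathbb C^n$. Such a tuple $p$ is called semistable.
* Every tuple has a Harder–Narasimhan filtration $0=V_0\subset\cdots\subset V_l=\mathbb C^n$. The induced tuples on the quotients $V_j/V_{j-1}$ are semistable, and their slopes strictly decrease.

**Covering numbers.** Give the Grassmannian of rank-$r$ projections in $M_n(\mathbb C)$ the operator-norm distance, and put $d=r(n-r)$. By [17], there is an absolute constant $C_0$ such that its covering number at radius $\rho\in(0,1)$ lies between $(C_0\rho)^{-2d}$ and $(C_0/\rho)^{2d}$. By homogeneity, after enlarging $C_0$, a ball of radius $\rho$ has measure between $(\rho/C_0)^{2d}$ and $(C_0\rho)^{2d}$. We also use that two projections at distance $\rho<1$ are conjugate by a unitary $U$ with $\|U-I\|\le2\rho$.

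**Ultraproducts.** Fix a free ultrafilter $\omega$ and dimensions $n=n_j$ tending to infinity along $\omega$. We suppress $j$, and all limits are taken along $\omega$. The algebra $\mathcal M$ consists of the operator-norm bounded sequences in $M_n(\mathbb C)$, modulo those with $\|\cdot\|_2\to0$. It is a tracial von Neumann algebra, and its nonzero corners are ultraproducts of the same kind.

Projections and finite systems of matrix units in $\mathcal M$ lift to projections and matrix units. The ranks of the lifts can be changed by $o(n)$. For fixed constants $\alpha_n$, we call a tuple in $\mathcal M$ *liftable* if it is represented by tight tuples with these constants. Liftable tuples form a $\|\cdot\|_2$-closed set, since the limiting distance to the sets of tight tuples is continuous.

## Appendix B. Proofs

*Proof of Lemma 2.1.* Differentiation gives $\dot p=(I-p)Kp+pK(I-p)$. In an eigenbasis of $H$,
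$$\tau(F\dot p)=\tau\big([p,F]^*[p,K]\big)=\frac1n\sum_{a,b}(F_{aa}-F_{bb})(K_{aa}-K_{bb})\,|p_{ab}|^2\ge0 .$$
For $F=K$ this equals $\|[p,K]\|_2^2=\|\dot p\|_2^2$. ∎

We record a consequence. Suppose that, up to a scalar, $H$ is a sum of nondecreasing functions $K_j$ of $H$, and apply the scalings $\exp(K_j)$ one after another. Let $p_i'$ and $p_i''$ be the $i$th projection before and after one of these steps. If $F$ is a nondecreasing function of $H$ with $0\le F\le L$, then
$$0\le\tau\big(F(p_i''-p_i')\big)\le L\beta. \tag{B.1}$$
Indeed, these increments are nonnegative. Their sum over all steps and all $i$ is $\tau\big(F(\sum_iq_i-\sum_ip_i)\big)\le L\beta$.

*Proof of Proposition 2.2.* Merge overlapping intervals. Their total length is at most $JL$, and the complement has at most $J+1$ components. Up to a scalar, write $H=K_0+\sum_{j\ge1}K_j$. Here $K_0$ is the continuous function of $H$ with slope one on the intervals and slope zero elsewhere, normalized so that $0\le K_0\le JL$. The function $K_j$ has slope one on the $j$th complementary component and slope zero elsewhere.

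By Lemma 2.1, the Cauchy–Schwarz inequality and (B.1), the step $\exp(K_0)$ moves each projection by at most $\sqrt{JL\beta}$.

Consider a step $p''=\exp(K_j)\cdot p'$ with $j\ge1$. On the orthogonal complement of the exceptional eigenvectors, $K_j$ equals $c+tP$. Here $c$ is real, $t\ge0$, and $P$ is the spectral projection of $H$ for an upper half-line. Put $\tilde p=\exp(tP)\cdot p'$. The ranges of $p''$ and $\tilde p$ share a subspace of codimension at most $\theta n$ in each. Hence
$$\|p''-\tilde p\|_1\le2\theta,\qquad \|p''-\tilde p\|_2^2\le2\theta,$$
and (B.1) gives $\tau(P(\tilde p-p'))\le\beta+2\theta$.

Decompose the pair $P,p'$ into blocks of dimension one or two. Only the irreducible two-dimensional blocks are moved. In such a block, $\exp(tP)$ decreases the angle between the two ranges from $\phi\le\pi/2$ to some $\phi'\ge0$, and
$$\cos^2\phi'-\cos^2\phi=\sin(\phi+\phi')\sin(\phi-\phi')\ge\sin^2(\phi-\phi').$$
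Summing over the blocks gives $\|\tilde p-p'\|_2^2\le2\tau(P(\tilde p-p'))$. The step therefore moves $p'$ by at most
$$\sqrt{2\theta}+\sqrt{2\beta+4\theta}\le4\sqrt{\beta+\theta}.$$
Adding the steps completes the proof. ∎

*Proof of Proposition 2.3.* We omit the index $i$. Let $A$ be the spectral projection of $H$ for $(-\infty,a]$. Let $G\subset\operatorname{ran}q$ be spanned by the eigenvectors of $qAq$ with eigenvalue greater than $\mu$. Put $F=\exp(-H)G\subset\operatorname{ran}p$ and $m=\dim F$. For $y\in G$,
$$|\exp(-H)y|\ge e^{-a}\sqrt\mu\,|y|,\qquad |(I-S)\exp(-H)y|\le e^{-a}\mu\,|y|.$$
This proves (i).

Since $\tau(p)=\tau(q)$, inequality (B.1) applied to $I-A$ gives $\tau(pA)\le\tau(qA)+\beta$. Hence
$$\tau(pS)\le\tau(qA)+\beta+\gamma\le m/n+\mu+\beta+\gamma .$$
By (i), $pSp$ has at least $m$ eigenvalues that are at least $1-\mu$. So $\tau(pS)\ge m/n-\mu$, which proves (ii). It also follows that
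$$\tfrac12\|[p,S]\|_2^2=\tau(pSp)-\tau\big((pSp)^2\big)\le\tau(pS)-(1-\mu)^2m/n\le\beta+\gamma+3\mu.\qquad∎$$

*Proof of Lemma 3.1.* Let the tuples $(s_i)$ and $(p_i)$ have rank vectors $u$ and $v$, and let them generate the algebras $M_1$ and $M_2$. The tracial algebra $M_2\,\bar\otimes\,M_1^{\mathrm{op}}$ acts faithfully on the Hilbert–Schmidt operators $\varphi:L^2(M_1)\to L^2(M_2)$. It contains the projections $\varphi\mapsto(1-p_i)\varphi s_i$, of traces $u_i(1-v_i)$.

Suppose that $\langle u,v\rangle<0$. Then these traces sum to less than one, so the projections have a common null vector $\varphi\ne0$. In the Hilbert–Schmidt norm,
$$\sigma(u)\|\varphi\|^2=\sum_i\|\varphi s_i\|^2=\sum_i\|p_i\varphi s_i\|^2\le\sum_i\|p_i\varphi\|^2=\sigma(v)\|\varphi\|^2 .$$
Thus $\sigma(u)=\sigma(v)$, and equality forces $p_i\varphi=\varphi s_i$ for all $i$. The nonzero compact operators $\varphi^*\varphi$ and $\varphi\varphi^*$ then commute with $M_1$ and $M_2$, respectively. Both algebras therefore have a finite-dimensional direct summand. This contradicts the hypothesis. ∎

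*Proof of Lemma 3.3.* Suppose that $p$ has the incidence. We approximate $p$ in four steps.

1. Move each $p_i$ by a unitary close to $I$ so that $F_i\subset\operatorname{ran}S$.
2. Move everything by one such unitary so that $S$ belongs to a fixed $\rho$-net.
3. Move each $F_i$, together with $p_i$, to a fixed $\rho$-net of the $m_i$-dimensional subspaces of $\operatorname{ran}S$.
4. Replace $\operatorname{ran}p_i\ominus F_i$ by a nearby member of a fixed $\rho$-net of the $(r_i-m_i)$-dimensional subspaces of $F_i^\perp$.

Each $p_i$ has moved by at most $13\rho$. The number of possible results is at most $(C_0/\rho)^{2D}$, where
$$D=s(n-s)+\sum_i\big[m_i(s-m_i)+(r_i-m_i)(n-r_i)\big].$$
A product of balls of radius $13\rho$ has measure at most $(13C_0\rho)^{2D'}$, where $D'=\sum_ir_i(n-r_i)$. Since $D'-D=\Delta$, and both $D$ and $D'$ are at most $kn^2$, the bound follows. ∎

*Proof of Proposition 3.4.* Suppose not. Then a set of positive measure consists of tuples whose Harder–Narasimhan filtrations have the same length $l\ge2$, with the same dimensions $d_1,\dots,d_l$ and rank vectors $u^1,\dots,u^l$ of the quotients. Each $u^j$ is the rank vector of a tight tuple, and $\sigma(u^1)>\cdots>\sigma(u^l)$. By Lemma 3.1, $\langle u^a,u^b\rangle\ge0$ for $a<b$.

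The subspaces $V_1$ and $V_{l-1}$ give exact incidences. Letting $\rho\to0$ in Lemma 3.3 shows that their excesses are at most zero. By (3.4),
$$\langle u^1,u^b\rangle=0\quad(b>1),\qquad \langle u^a,u^l\rangle=0\quad(a<l).$$
Since $w=\sum_j(d_j/n)u^j$, we obtain
$$\langle u^1,w\rangle=(d_1/n)\,\kappa(u^1),\qquad \langle w,u^l\rangle=(d_l/n)\,\kappa(u^l).$$
The hypothesis now gives $\kappa(u^1)\ge0$ and $\kappa(u^l)\ge0$. Then (3.2) yields $\langle u^1,u^l\rangle>0$, a contradiction. ∎

*Proof of Theorem 4.1.* Let $w$ be the rank vector of $x$, and let $N$ be the commutant of $x$ in $\mathcal M$. For each nonzero projection $f\in N$, the tuple $fx$ is tight and of type II in $f\mathcal Mf$. Its rank vector therefore has $\kappa\ge0$, by Lemma 3.1.

*Step 1: reduction.* We may assume that $\kappa(w)>0$ or that $N$ is finite-dimensional.

Suppose instead that $\kappa(w)=0$ and $N$ is infinite-dimensional. Then $N$ contains a projection $f$ of arbitrarily small trace $t>0$. By (3.3), both $fx$ and $(1-f)x$ have rank vector $w$. Since $\kappa(z)>0$, we have $w\ne z$. So some permutation $\pi$ of the indices gives a vector $w_\pi\ne w$. Put
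$$x_i'=(1-f)x_i+f\,x_{\pi(i)} .$$
This tuple is tight with constant $\alpha$, and $\|x_i'-x_i\|_2\le\sqrt t$. It is of type II, because both of its summands are. By (3.3), its rank vector has $\kappa=t(1-t)|w-w_\pi|^2>0$. Since liftable tuples form a closed set, it suffices to treat $x'$.

*Step 2: choice of ranks.* Put $\xi_n=|\alpha_n-\alpha|+k/n$ and $\delta_n=\sqrt{\xi_n}$. By rounding, choose ranks with sum $n\alpha_n$ whose rank vector $w^{(n)}$ is within $\ell^1$-distance $\xi_n$ of $(1-\delta_n)w+\delta_nz$. This is possible along $\omega$ because $0<\alpha/k<1$.

Let $u$ be the rank vector of a finite-dimensional tight tuple with $\sigma(u)\ge\alpha_n$. Lemma 3.1 and (3.1) give $\langle u,w\rangle\ge-\xi_n$. Also
$$\langle u,z\rangle=\sigma(u)(1-\alpha/k)-1\ge\kappa_0-\xi_n .$$
Hence $\langle u,w^{(n)}\rangle\ge\delta_n\kappa_0-2\xi_n$, which is nonnegative along $\omega$. If $\sigma(u)\le\alpha_n$, the same argument, with $\langle z,u\rangle=\alpha-\sigma(u)\alpha/k-1$, gives $\langle w^{(n)},u\rangle\ge0$. By Proposition 3.4, almost every tuple with these ranks is semistable.

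*Step 3: perturbation and scaling.* Since $w^{(n)}\to w$, we can represent $x$ by tuples $p^0$ with these ranks. Choose $\eta_n>0$ with $\eta_n\to0$ and $\|\sum_ip_i^0-\alpha_nI\|_1\le\eta_n$. Put
$$L_n=\eta_n^{-1/4},\qquad \rho_n=e^{-L_n/2}.$$
By Lemma 3.3, the tuples having a $\rho_n$-incidence of some size with $\Delta\ge n^2L_n^{-1/2}$ have measure at most
$$(n+1)^{k+1}C^{kn^2}\exp\big(-n^2L_n^{1/2}\big).$$
The tuples within operator-norm distance $\eta_n$ of $p^0$ have measure at least $(\eta_n/C_0)^{kn^2}$. This is the larger quantity once $L_n$ is large. We can therefore choose a semistable tuple $p$ within distance $\eta_n$ of $p^0$ such that
$$\text{every }\rho_n\text{-incidence of }p\text{ has }\Delta<n^2L_n^{-1/2}. \tag{B.2}$$
The tuples $p$ still represent $x$.

By semistability and polar decomposition, there is a Hermitian matrix $H$ such that $q=\exp(H)\cdot p$ is within operator-norm distance $\eta_n$ of a tight tuple. The constant of that tuple is $\alpha_n$, because the ranks are unchanged. Thus $\beta\le(2k+1)\eta_n$. It remains to prove that $\|p_i-q_i\|_2\to0$.

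*Step 4: the spectrum of $H$.* If $\kappa(w)>0$, put $\mathcal T=\{0,1\}$. Otherwise let $\mathcal T$ be the finite set of traces of projections in $N$. Let $h_1\le\cdots\le h_n$ be the eigenvalues of $H$. Fix $\theta>0$ and consecutive elements $t<t'$ of $\mathcal T$. We claim that, along $\omega$, the eigenvalues $h_j$ with
$$(t+\theta)n\le j\le(t'-\theta)n$$
lie in an interval of length at most $L_n^2$.

Otherwise there are $\lfloor L_n\rfloor$ disjoint intervals $(a,a+L_n]$ strictly between the smallest and the largest of these eigenvalues. One of the intervals contains at most $n/\lfloor L_n\rfloor$ eigenvalues. Apply Proposition 2.3 to it. The projections $S$ asymptotically commute with $p$, so they define a projection $f\in N$ with $b=\tau(f)\in[t+\theta,t'-\theta]$. When $\kappa(w)=0$, this already contradicts the definition of $\mathcal T$.

Suppose that $\kappa(w)>0$. Let $u$ and $v$ be the rank vectors of $fx$ and $(1-f)x$. Proposition 2.3 provides a $\rho_n$-incidence with $s/n\to b$ and $m_i/n\to bu_i$. Since $\kappa(u),\kappa(v)\ge0$ and $\sigma(u)=\sigma(v)$, equations (3.2)–(3.4) give
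$$\lim\frac{\Delta}{n^2}=b(1-b)\langle u,v\rangle\ge\tfrac12\,b(1-b)\,\kappa(w)>0 .$$
This contradicts (B.2), and the claim is proved.

Put $J=|\mathcal T|-1$. All but $(2J\theta+o(1))n$ eigenvalues of $H$ lie in $J$ intervals of length $L_n^2$. Since $L_n^2\beta=O(\eta_n^{1/2})$, Proposition 2.2 gives
$$\lim\|p_i-q_i\|_2\le4(J+1)\sqrt{2J\theta}.$$
As $\theta$ is arbitrary, the limit is zero. ∎

The proof of Theorem 4.2 uses the following lemma.

**Lemma B.1.** *If a tight tuple of type II with constant $\alpha$ exists, then $k\ge5$ and $\alpha_-\le\alpha\le\alpha_+$.*

*Proof.* Lemma 3.1 gives $\kappa_0\ge0$, so only the case $k=4$, $\alpha=2$ has to be excluded. In that case the symmetries $s_i=2p_i-1$ sum to zero. Put
$$X=\tfrac12(s_1+s_2),\qquad Y=\tfrac12(s_1+s_3),\qquad Z=\tfrac12(s_1+s_4).$$
Then $s_1=X+Y+Z$ and $s_2=X-Y-Z$. From $s_1^2=s_2^2$ we see that $X$ anticommutes with $Y+Z$. Together with the two analogous relations, this shows that $X,Y,Z$ anticommute pairwise. Their squares are therefore central, and the image of every irreducible representation has dimension at most eight. The generated von Neumann algebra is thus of type I. ∎

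*Proof of Theorem 4.2.* Suppose that the assertion fails for some $\varepsilon$, and take counterexamples with $\delta\to0$. Their dimensions tend to infinity. Otherwise a subsequence would converge to a finite-dimensional tight tuple with constant $\alpha$. This is impossible in case (ii), and contradicts the choice of the counterexamples in case (i).

The counterexamples define a tight tuple $x$ in $\mathcal M$ with constant $\alpha$. It suffices to show that $x$ is liftable, with $\alpha_n=\alpha$ in case (i) and $\alpha_n=\tau(\sum_ip_i)$ in case (ii).

The type I part of the algebra generated by $x$ has the form $\bigoplus_dL^\infty(\Omega_d)\otimes M_d(\mathbb C)$. On this part, $x$ is a measurable family of finite-dimensional tight tuples with constant $\alpha$. In case (ii) this part is therefore zero, and Lemma B.1 and Theorem 4.1 complete the proof.

In case (i), let $\mathcal D$ be the set of dimensions in which a tight tuple with constant $\alpha$ exists. It is an additive semigroup containing each $n$. If $d_0$ is its greatest common divisor, then $d_0\alpha\in\mathbb Z$, and $\mathcal D$ contains every sufficiently large multiple of $d_0$. Lift the central projection that separates the type I and type II parts to projections whose ranks are multiples of $d_0$. We may then treat the two corners separately. The type II corner is liftable by Lemma B.1 and Theorem 4.1.

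In the type I corner, approximate the measurable family by one that takes finitely many values, after discarding a central piece of arbitrarily small trace. This gives finitely many mutually orthogonal copies of matrix algebras $M_d(\mathbb C)$, with $d\in\mathcal D$, each carrying a fixed tight tuple. Lift their matrix units. Lower the multiplicities by $o(n)$, if necessary, so that the dimension of the remaining subspace tends to infinity. That dimension is a multiple of $d_0$, so it belongs to $\mathcal D$, and we fill the subspace with any tight tuple with constant $\alpha$.

The resulting liftable tuples approximate the type I part of $x$ arbitrarily well. Hence that part is liftable too. ∎

*Proof of Corollary 5.1.* A point of $\mathcal F_\alpha$ is a limit of correlation matrices of tuples with $\|\sum_ip_i-\alpha I\|_2\to0$. Replacing a tuple by a direct sum of copies of itself does not change its correlation matrix. We may thus assume that $n\to\infty$ and $n\alpha\in\mathbb Z$.

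The limit tuple in $\mathcal M$ either has a nonzero type I part or is covered by Lemma B.1 and Theorem 4.1. In both cases a finite-dimensional tight tuple with constant $\alpha$ exists, say in dimension $d$. Take $d$ copies of each of our tuples and apply Theorem 4.2(i). The resulting tight tuples have correlation matrices that converge to the given point. ∎

## References

[1] M. Bownik, K. Luoto and E. Richmond, A combinatorial characterization of tight fusion frames, *Pacific J. Math.* 275 (2015).

[2] J. Cahill and P. G. Casazza, The Paulsen problem in operator theory, *Oper. Matrices* 7 (2013).

[3] P. G. Casazza, M. Fickus, D. G. Mixon, Y. Wang and Z. Zhou, Constructing tight fusion frames, *Appl. Comput. Harmon. Anal.* 30 (2011).

[4] C. Chindris and J. Ismaeel, A quiver invariant theoretic approach to radial isotropy and the Paulsen problem for matrix frames, *SIAM J. Appl. Algebra Geom.*

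[5] K. Dykema, V. I. Paulsen and J. Prakash, Non-closure of the set of quantum correlations via graphs, *Comm. Math. Phys.* 365 (2019).

[6] D. Hadwin and T. Shulman, Tracial stability for C\*-algebras, *Integral Equations Operator Theory* 90 (2018).

[7] L. Hamilton and A. Moitra, The Paulsen problem made simple, *Israel J. Math.* 246 (2021).

[8] A. D. King, Moduli of representations of finite-dimensional algebras, *Quart. J. Math.* 45 (1994).

[9] A. A. Klyachko, Stable bundles, representation theory and Hermitian operators, *Selecta Math.* 4 (1998).

[10] S. A. Kruglyak, V. I. Rabanovich and Yu. S. Samoilenko, On sums of projections, *Funct. Anal. Appl.* 36 (2002).

[11] T. C. Kwok, L. C. Lau, Y. T. Lee and A. Ramachandran, The Paulsen problem, continuous operator scaling, and smoothed analysis, *Proc. 50th ACM STOC* (2018).

[12] L. Mančinska, J. Prakash and C. Schafhauser, Constant-sized robust self-tests for states and measurements of unbounded dimension, *Comm. Math. Phys.* 405 (2024).

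[13] A. Ramachandran, *Geodesic convex analysis of group scaling for the Paulsen problem and the tensor normal model*, Ph.D. thesis, University of Waterloo, 2021.

[14] A. Schofield, General representations of quivers, *Proc. London Math. Soc.* 65 (1992).

[15] T. Shulman, On universal C\*-algebras generated by $n$ projections with scalar sum, *Proc. Amer. Math. Soc.* 137 (2009).

[16] P. Śniady, Random regularization of Brown spectral measure, *J. Funct. Anal.* 193 (2002).

[17] S. J. Szarek, Metric entropy of homogeneous spaces, *Banach Center Publ.* 43 (1998).

[18] B. Totaro, Tensor products of semistables are semistable, in *Geometry and Analysis on Complex Manifolds*, World Scientific, 1994.
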